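# Bayesian CART obeys Lepski's rule: a short proof of spatial adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ročková and Rousseau proved that the Bayesian CART posterior adapts to local Hölder smoothness at all points simultaneously. We give a short, self-contained proof that uses no wavelet analysis. It rests on one identity, which compares a leaf with its refinements. Read in one direction, the identity says that every leaf passes Lepski's test. Read in the other, it says that no leaf is too small. The result is a pointwise oracle inequality for all bounded functions. It implies their theorem, with the sharp logarithmic factor and under weaker conditions on the prior. The same argument handles their two partition priors in regression.

## 1. Results

### Model and prior

We observe $dY=f_0\,dx+n^{-1/2}dW$ on $[0,1]$. A *cell* is a dyadic interval $(k2^{-l},(k+1)2^{-l}]$ of depth $0\le l\le L=\lfloor\log_2n\rfloor$. The point $0$ is attached to the leftmost cells. There are fewer than $2n$ cells.

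The Bayesian CART prior starts from the root $[0,1]$ and splits each cell $J$ that it reaches into halves, independently, with probability $p_J$. At depth $L$ we always take $p_J=0$. The cells reached but not split are the *leaves*, and they form a partition $T$ of $[0,1]$. Given $T$, the function $f$ is a linear combination of the constant $1$ and the normalized Haar functions of the split cells, with independent $N(0,1)$ coefficients.

Write $\mathbb P$ for the joint law of $Y\sim P_{f_0}$ and a posterior draw $(T,f)$. Thus $\mathbb P(\cdot)=E_{f_0}\Pi(\cdot\mid Y)$.

Fix $M,\eta,t_1>0$ and any function $t:[0,1]\to[t_1,1]$. Let $\mathcal H$ be the class of functions with
$$
\|f_0\|_\infty\le M,\qquad |f_0(y)-f_0(x)|\le M|y-x|^{t(x)}\quad\text{whenever }|y-x|\le\eta .
$$
In [RR], $M$ and $\eta$ may depend on $x$, but they are bounded above and away from zero. Replacing them by $\sup M$ and $\inf\eta$ only enlarges the class.

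**Theorem A** (Ročková–Rousseau [RR, Theorem 1]). *Let $p_J=\Gamma^{-l}$ at depth $l$, with $\Gamma$ sufficiently large. If $M_n/\sqrt{\log n}\to\infty$, then*
$$
\sup_{f_0\in\mathcal H}\ \mathbb P\Big(\sup_{x\in[0,1]}\Big(\frac n{\log n}\Big)^{\frac{t(x)}{2t(x)+1}}|f(x)-f_0(x)|>M_n\Big)\to0. \tag{1}
$$

### Previous work

For constant $t$ and large $\Gamma$, Castillo and Ročková [CR] obtained the supremum-norm rate $(\log^2n/n)^{t/(2t+1)}$ and showed that the logarithmic loss is unavoidable. Theorem A extends their analysis to varying $t$. Related results hold for spike-and-slab priors [HRS], Pólya trees [CRa, GKR] and greedy CART [XCT].

The only earlier proof of Theorem A that I know is the one in [RR]. It bounds the Haar coefficients locally, defines cut-offs depending on both level and location, and proves a pruning lemma and a bias lemma. It then imports two lemmas from [CR], one on capturing large coefficients and one on posterior maxima. Finally, it sums three kinds of error over the scales.

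### What is new

We assume only that, for some constant $a>0$,
$$
p_J\ge n^{-a}\ \text{ for cells of depth less than }L,\qquad 1-p_J\ge n^{-a}\ \text{ for non-root cells}. \tag{P}
$$
For large $n$, this holds for $p_J=\Gamma^{-l}$ with **any** $\Gamma>1$, by taking $a=\log_2\Gamma$. It also holds for the original choice $p_J=\alpha(1+l)^{-\beta}$, with $0<\alpha<1$ and $\beta\ge0$, of Chipman, George and McCulloch [CGM].

Let $\omega_I=\sup_If_0-\inf_If_0$ be the oscillation of $f_0$ on $I$.

**Theorem 1.** *Assume (P) and $\|f_0\|_\infty\le M$. There is $C=C(a)$ such that, for $n\ge n_0(a,M)$, with $\mathbb P$-probability at least $1-C/n$,*
$$
|f(x)-f_0(x)|\le C\Big(\omega_I+\frac{\log n}{\sqrt{n|I|}}\Big)\qquad\text{for all cells } I \text{ and all } x\in I. \tag{2}
$$

**Theorem 1 implies Theorem A.** Let $f_0\in\mathcal H$. Given $x$, put $t=t(x)$ and $h=(\log^2n/n)^{1/(2t+1)}$. For large $n$, uniformly in $x$, we have $2/n\le h\le\eta$. So there is a cell $I\ni x$ with $h/2<|I|\le h$. Now $\omega_I\le2Mh^t$ and $\log n/\sqrt{nh}=h^t$. Hence (2) gives
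$$
|f(x)-f_0(x)|\le C(2M+\sqrt2)\Big(\frac{\log^2n}{n}\Big)^{\frac{t(x)}{2t(x)+1}}\qquad\text{for all }x.
$$
The weighted loss in (1) is therefore $O((\log n)^{1/3})$, outside an event of probability at most $C/n$. ∎

Section 2 contains the whole proof of Theorem 1. It works with leaf averages, so it needs no coefficient bounds, no smoothness-dependent cut-offs and no summation of errors over scales. Sections 3 and 4 are supplements. They apply the same argument to the regression results [RR, Theorems 5 and 6], the first of which needs a correction. We do not treat the results of [RR] on confidence bands, spike-and-slab priors or Gaussian processes.

Several ingredients have precedents. Comparing a tree with a grown or pruned tree is central to [CR, RR]. The correspondence between Haar trees and histograms is classical [D]. Inequality (6) below is a form of Lepski's bandwidth test [LMS]. Taking a square root before the expectation is familiar from posterior consistency proofs [W].

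## 2. Proof of Theorem 1

Throughout, $n$ is large. Constants implied by $\lesssim$ and $O(\cdot)$ do not depend on $n$, $x$, $f_0$ or the cells. For a cell $A$, put
$$
n_A=n|A|,\qquad \mu_A=\frac1{|A|}\int_Af_0,\qquad \bar Y_A=\frac1{|A|}\int_AdY,\qquad \sigma_A=\sqrt{\frac{\log n}{n_A}}.
$$
Then $\bar Y_A\sim N(\mu_A,1/n_A)$, independently for disjoint cells.

### The refinement identity

The functions used by the prior form an orthonormal basis of the step functions on $T$. So do the functions $\mathbf 1_A/\sqrt{|A|}$, $A\in T$. By rotation invariance of the standard Gaussian law, the heights $\theta_A$ of $f$ on the leaves are a priori independent $N(0,n/n_A)$.

The likelihood is $\prod_{A\in T}\exp\{n_A(\theta_A\bar Y_A-\theta_A^2/2)\}$. Put $c=n/(n+1)$. Completing the square gives
$$
\Pi(T\mid Y)\propto\pi(T)\prod_{A\in T}\frac{e^{c\,n_A\bar Y_A^2/2}}{\sqrt{n+1}},\qquad
\theta_A\mid T,Y\ \overset{\rm ind}{\sim}\ N\Big(c\bar Y_A,\frac c{n_A}\Big), \tag{3}
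$$
where $\pi$ is the prior on partitions.

Let $S$ be a partition of a cell $J$ into $k+1$ cells. Let $\pi_J(S)$ be the probability that the splitting process, started at $J$, produces $S$. Put
$$
Q_S=\sum_{A\in S}n_A\bar Y_A^2-n_J\bar Y_J^2=\sum_{A\in S}n_A(\bar Y_A-\bar Y_J)^2. \tag{4}
$$
Replacing $J$ by $S$ is a bijection from $\{T:J\in T\}$ to $\{T:S\subseteq T\}$. In $\pi(T)$, it replaces the factor $1-p_J$ by $\pi_J(S)$. Summing (3) over this bijection gives
$$
\boxed{\ (1-p_J)\,\Pi(S\subseteq T\mid Y)=\pi_J(S)\,(n+1)^{-k/2}\,e^{cQ_S/2}\,\Pi(J\in T\mid Y).\ } \tag{5}
$$
We use (5) twice, each time bounding one of the two posterior probabilities by $1$.

### Step 1. No leaf is too large

Let $I\subsetneq J$ be cells. Form $S$ by splitting just the cells $A$ with $I\subsetneq A\subseteq J$. Then $I\in S$ and $k\le L$. By (P), $\pi_J(S)$ is a product of $2k+1$ factors, each at least $n^{-a}$. Keep only the term $A=I$ in the last sum in (4). Since $c\ge1/2$, identity (5) gives
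$$
\Pi(J\in T\mid Y)\le D\,e^{-n_I(\bar Y_I-\bar Y_J)^2/4},\qquad D=n^{a(2L+1)}(n+1)^{L/2}.
$$
Put $\lambda=2\sqrt{\log(n^2D)}$, so that $\lambda\lesssim\log n$. If some cell $I\subseteq J$ has $|\bar Y_I-\bar Y_J|>\lambda/\sqrt{n_I}$, then $J$ is a leaf with posterior probability at most $n^{-2}$. Summing over $J$ shows that, with probability at least $1-2/n$,
$$
|\bar Y_I-\bar Y_J|\le\lambda/\sqrt{n_I}\qquad\text{for every leaf }J\text{ and every cell }I\subseteq J. \tag{6}
$$

### Step 2. No leaf is too small

Call a non-root cell $J$ *flat* if $\omega_J\le\sigma_J$. Let $S$ partition a flat cell $J$ into $k+1$ cells. As in one-way analysis of variance, $Q_S$ is noncentral $\chi^2_k$, with noncentrality
$$
\nu=\sum_{A\in S}n_A(\mu_A-\mu_J)^2\le n_J\omega_J^2\le\log n .
$$
Hence $Ee^{Q_S/4}=2^{k/2}e^{\nu/2}\le2^{k/2}\sqrt n$.

By (5) and (P), $\Pi(S\subseteq T\mid Y)\le n^{a-k/2}e^{Q_S/2}$. A probability is at most its square root, so
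$$
\mathbb P(S\subseteq T)\le n^{a/2-k/4}\,Ee^{Q_S/4}\le n^{(a+1)/2}(4/n)^{k/4}.
$$
There are fewer than $2n$ choices of $J$. For each $J$ and $k$ there are at most $4^k$ choices of $S$, by the Catalan bound on binary trees. With $K=\lceil2a\rceil+10$,
$$
2n\cdot n^{(a+1)/2}\sum_{k\ge K}4^k(4/n)^{k/4}=O(1/n).
$$
If a leaf lies $K$ levels below $J$, then the leaves inside $J$ partition it into at least $K+1$ cells. So, with probability $1-O(1/n)$,
$$
\text{no leaf lies }K\text{ levels below a flat cell.} \tag{7}
$$

### Step 3. Conclusion

By (3), we may generate the heights as $\theta_A=c\bar Y_A+\sqrt{c/n_A}\,\xi_A$. Here the $\xi_A$, one for each cell, are independent standard normal variables, independent of $(Y,T)$.

With probability at least $1-8/n$, all the standard normal variables $\xi_A$ and $\sqrt{n_A}(\bar Y_A-\mu_A)$ are at most $2\sqrt{\log n}$ in absolute value. Also $(1-c)|\mu_A|\le M/n\le\sigma_A$. Hence, on this event,
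$$
|\bar Y_A-\mu_A|\le2\sigma_A,\qquad|\theta_A-\mu_A|\le5\sigma_A\qquad\text{for all cells }A. \tag{8}
$$

Assume (6)–(8). Let $x$ belong to a cell $I$, and let $\Lambda$ be the leaf containing $x$. Thus $f(x)=\theta_\Lambda$.

*If $\Lambda\supseteq I$*, then $\sigma_\Lambda\le\sigma_I$, and
$$
\begin{aligned}
|f(x)-f_0(x)|&\le|\theta_\Lambda-\bar Y_\Lambda|+|\bar Y_\Lambda-\bar Y_I|+|\bar Y_I-\mu_I|+\omega_I\\
&\le9\sigma_I+\lambda/\sqrt{n_I}+\omega_I.
\end{aligned} \tag{9}
$$

*If $\Lambda\subsetneq I$*, then
$$
|f(x)-f_0(x)|\le5\sigma_\Lambda+\omega_I. \tag{10}
$$
When $\Lambda$ is at most $K$ levels below $I$, we have $\sigma_\Lambda\le2^{K/2}\sigma_I$. Otherwise, the cell $J$ lying $K$ levels above $\Lambda$ is strictly inside $I$, and it is not flat by (7). Then
$$
\sigma_\Lambda=2^{K/2}\sigma_J<2^{K/2}\omega_J\le2^{K/2}\omega_I .
$$

In every case (2) holds. This proves Theorem 1, and with it Theorem A. ∎

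## 3. Bayesian CART in regression

Now observe $Y_i=f_0(x_i)+\varepsilon_i$, $1\le i\le n$, with fixed design points and independent standard normal errors. Let $n_A$ be the number of design points in $A$. Let $\bar Y_A$ and $\mu_A$ be the averages of $Y_i$ and $f_0(x_i)$ over these points, and keep $\sigma_A=\sqrt{\log n/n_A}$.

As in [RR], the Haar coefficients have the $g$-prior $N(0,n(X_T'X_T)^{-1})$, where $X_T$ is their design matrix. Assume that, for a constant $b$,
$$
b^{-1}\sqrt{n/\log n}\le2^L\le n,\qquad b^{-1}n|A|\le n_A\le b\,n|A|\log n\quad\text{for all cells }A.
$$
These conditions follow from the choice of depth in [RR] and the first of their two design conditions. We do not need the second, which balances sibling cells.

**Theorem 2.** *Let $t_1\ge1/2$. Put $q=2$ under (P), and $q=3$ if $p_J=\Gamma^{-l^2}$ with $\Gamma>1$. Uniformly over $f_0\in\mathcal H$, with $\mathbb P$-probability $1-O(1/n)$,*
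$$
|f(x)-f_0(x)|\lesssim(\log^qn/n)^{t(x)/(2t(x)+1)}\qquad\text{for all }x.
$$

*Proof.* The prior density of the coefficient vector $\beta$ is proportional to
$$
\exp\{-\|X_T\beta\|^2/(2n)\}=\exp\Big\{-\sum_{A\in T}n_A\theta_A^2/(2n)\Big\}.
$$
So the heights are again independent $N(0,n/n_A)$, and (3)–(10) hold with the same proofs. For $p_J=\Gamma^{-l^2}$, the only change is that each factor of $\pi_J(S)$ in Step 1 is at least $e^{-O(\log^2n)}$. In both cases $\lambda\lesssim\log^{q/2}n$.

Put $t=t(x)$ and $h=(\log^qn/n)^{1/(2t+1)}$. Since $t\ge1/2$, there is a cell $I\ni x$ with $h/2<|I|\le h$. The bound (9) is $O(h^t)$, so it remains to bound $\sigma_\Lambda$ in (10).

We claim that $|\Lambda|\gtrsim n^{-1/(2t+1)}$. This is clear if $\Lambda$ is at most $K$ levels below $I$. Otherwise, the cell $J$ lying $K$ levels above $\Lambda$ is not flat, and the claim follows from
$$
\log n<n_J\omega_J^2\lesssim n|J|^{2t+1}\log n.
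$$
Thus $\sigma_\Lambda\lesssim\sqrt{\log n}\;n^{-t/(2t+1)}\le h^t$, because $qt/(2t+1)\ge1/2$. ∎

In particular, (1) holds in regression for $p_J=\Gamma^{-l}$. The powers of the logarithm are sharp, as we now show. For $q=2$ in white noise, sharpness is due to [CR].

**Proposition 3.** *Let $t$ be constant and $p_J=\Gamma^{-l^{q-1}}$, with $q\in\{2,3\}$ and $\Gamma>1$. Consider either white noise, or the setting of Theorem 2 with $x_i=i/n$ and $n$ a power of two. There are $\delta>0$ and functions $f_0\in\mathcal H$, depending on $n$, such that*
$$
\mathbb P\big(\|f-f_0\|_\infty\ge\delta(\log^qn/n)^{t/(2t+1)}\big)\to1.
$$

*Proof.* For a small fixed $\epsilon>0$, put $h=(\epsilon\log^qn/n)^{1/(2t+1)}$. Take a cell $I$ with $h/2<|I|\le h$, and let $f_0(x)=M\operatorname{dist}(x,\mathbb R\setminus I)^t$. Let $F$ be the event that $I$ is split. Outside $F$, the function $f$ is constant on $I$, so $\|f-f_0\|_\infty\ge\omega_I/2\gtrsim h^t$. We show that $\mathbb P(F)\to0$.

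For large $n$, the depth of $I$ is at least $\frac14\log_2n$. Hence $\pi(F)\le e^{-\gamma\log^qn}$, with $\gamma>0$ independent of $\epsilon$.

The product over leaves in (3) is a likelihood ratio, so it has mean $1$ under the zero-signal law $P_0$. The normalizing constant in (3) is at least its two-leaf term, which is at least $(1-1/\Gamma)^2/(n+1)$. Therefore $E_0\Pi(F\mid Y)\lesssim n\,\pi(F)$.

Finally, $E_0(dP_{f_0}/dP_0)^2\le e^{M^2nh^{2t+1}}$. By Cauchy–Schwarz,
$$
\mathbb P(F)^2\lesssim n\,e^{(M^2\epsilon-\gamma)\log^qn}\to0\qquad\text{if }\epsilon<\gamma/M^2. \qquad∎
$$

Theorem 5 in the arXiv version of [RR] asserts (1) in regression for $p_J=\Gamma^{-l^2}$. That statement needs a correction: for $t\equiv1$, Proposition 3 gives a weighted loss of order at least $(\log n)^{2/3}$. Theorem 2 gives the correct rate for that prior, and gives the asserted conclusion for $p_J=\Gamma^{-l}$.

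## 4. The repulsive partition prior

We remain in the regression model. Fix a grid containing $0$ and $1$, with all spacings of order $\log n/n$. In this section, a *cell* is any half-open interval between grid points, and the *leaves* are the cells of a partition $T$. For large $n$, there are at most $n^2$ cells and $n^3$ ordered pairs of adjacent cells, and each cell has length at least $1/n$.

The prior is $\pi(T)\propto\prod_{A\in T}|A|^B$. Given $T$, the heights $\theta_A$ are independent, with densities satisfying $g_A\le c_1$ everywhere and $g_A\ge c_0>0$ on $[-B_0,B_0]$. We attach each density to its interval, as the factorization of the marginal likelihood in [RR] does.

Of the design we assume only that $n_A\gtrsim n|A|$ whenever $|A|\ge\log^2n/n$. This holds on the design event used in [RR].

The following is [RR, Theorem 6], without their assumption that $t(\cdot)$ is piecewise Hölder. The comparisons by splitting and merging also appear in their proof.

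**Theorem 4.** *Let $B>9$ and $\kappa>0$. Uniformly over $f_0\in\mathcal H$ with $\|f_0\|_\infty\le B_0-\kappa$, with $\mathbb P$-probability $1-o(1)$,*
$$
|f(x)-f_0(x)|\lesssim(\log n/n)^{t(x)/(2t(x)+1)}\qquad\text{for all }x.
$$

*Proof.* If $n_A=0$, let $\bar Y_A=\mu_A$ be the value of $f_0$ at the midpoint of $A$, and put $\sigma_A=\infty$. Define
$$
\ell_A(\theta)=e^{n_A(\theta\bar Y_A-\theta^2/2)},\qquad m_A=\int\ell_A\,g_A .
$$
Then $\Pi(T\mid Y)\propto\prod_{A\in T}|A|^Bm_A$. For $|u|\le B_0-\kappa$,
$$
\ell_A(u)\lesssim\sqrt{n_A+1}\;m_A\lesssim\ell_A(\bar Y_A)=\ell_A(u)\,e^{n_A(\bar Y_A-u)^2/2}. \tag{11}
$$
The upper bound follows from $m_A\le\ell_A(\bar Y_A)\min(1,c_1\sqrt{2\pi/n_A})$. For the lower bound, integrate $\ell_A(u+v)+\ell_A(u-v)\ge2\ell_A(u)e^{-n_Av^2/2}$ over $0\le v\le\kappa/\sqrt{n_A+1}$.

With probability $1-o(1)$, all cells satisfy $|\bar Y_A-\mu_A|\le3\sigma_A$. On this event, taking $u=\mu_A$ gives
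$$
n^{-6}\le m_A\,e^{-n_A\bar Y_A^2/2}\le1. \tag{12}
$$
Hence each of the at most $n$ leaves has $\Pi(|\theta_A-\bar Y_A|>4\sigma_A\mid T,Y)\le n^6e^{-8\log n}=n^{-2}$. So, with probability $1-o(1)$,
$$
|\theta_A-\mu_A|\le7\sigma_A\qquad\text{for all leaves }A. \tag{13}
$$

*No leaf is too large.* Cutting a cell $I$ out of a larger cell $J$ partitions $J$ into at most three cells. By (12) and (4), the comparison of Step 1 gives
$$
\Pi(J\in T\mid Y)\le n^{3(B+6)}e^{-n_I(\bar Y_I-\bar Y_J)^2/2}.
$$
Sum over $J$ as before, and use $\sigma_J\le\sigma_I$. With probability $1-o(1)$,
$$
|\mu_I-\mu_J|\lesssim\sigma_I\qquad\text{for every leaf }J\text{ and every cell }I\subseteq J. \tag{14}
$$

*No leaf is too small.* Fix $s\in(9/B,1)$ and a small $\epsilon>0$. Call an ordered pair $(A,A')$ of adjacent cells *flat* if
$$
|A|\le(\log n/n)^{1/3}\qquad\text{and}\qquad\nu:=n_A(\mu_A-\mu_{A'})^2\le\epsilon\log n.
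$$
Merge the two cells into $J=A\cup A'$. We have $\ell_J=\ell_A\ell_{A'}$ and $n_J+1\le(n_A+1)(n_{A'}+1)$. So (11), with $u=\mu_{A'}$, gives
$$
\Pi(A,A'\in T\mid Y)\le|A|^B\frac{m_Am_{A'}}{m_J}\lesssim|A|^Be^{Q/2},
$$
where $Q=n_A(\bar Y_A-u)^2+n_{A'}(\bar Y_{A'}-u)^2$.

The variable $Q$ is chi-squared, with at most two degrees of freedom and noncentrality $\nu$. Thus $Ee^{sQ/2}\le(1-s)^{-1}e^{s\nu/(2-2s)}$. A probability is at most its $s$-th power, so for a flat pair
$$
\mathbb P(A,A'\in T)\lesssim(\log n/n)^{sB/3}\,n^{s\epsilon/(2-2s)}=o(n^{-3}),
$$
provided $\epsilon$ is small enough. With probability $1-o(1)$, therefore, no two leaves form a flat pair.

*Conclusion.* Work on these events. Put $t=t(x)$ and $h=(\log n/n)^{1/(2t+1)}$. Uniformly in $x$, we have $\log^2n/n\le h\le(\log n/n)^{1/3}$. In particular, every cell $I$ of length at least $h$ has $\sigma_I\lesssim h^t$.

Every leaf $A$ at distance at most $h$ from $x$ satisfies
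$$
|\mu_A-f_0(x)|\lesssim h^t. \tag{15}
$$
If $|A|\le2h$, this is the Hölder condition at $x$. Otherwise, $A$ contains a cell $I$ with $h\le|I|\le2h$ lying within $3h$ of $x$, and we combine the Hölder condition with (14).

Let $\Lambda$ be the leaf containing $x$. If $|\Lambda|\ge h$, then $\sigma_\Lambda\lesssim h^t$. Otherwise, take an adjacent leaf $\Lambda'$. The pair $(\Lambda,\Lambda')$ is not flat, and (15) applies to both leaves. Hence
$$
\epsilon\log n<n_\Lambda(\mu_\Lambda-\mu_{\Lambda'})^2\lesssim n_\Lambda h^{2t},
$$
and again $\sigma_\Lambda\lesssim h^t$. By (13) and (15), $|f(x)-f_0(x)|\lesssim h^t$. ∎
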